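# The Postnikov–Stanley “Riemann hypothesis” for all constituents of the Linial quasi-polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** The characteristic polynomial of the extended Linial arrangement of a root system has all its zeros on one vertical line. This polynomial is one constituent of the characteristic quasi-polynomial. We decide the same question for every constituent. The zeros are simple and lie on the line, except in an explicit family in types $E_7$ and $E_8$, where no zero lies on the line. We also determine the minimal period. Finally, we allow any lattice between the coroot and coweight lattices. Outside finitely many cases, every constituent satisfying the functional equation then has simple zeros on the line.

## 1. Introduction

Let $\Phi\subset V^*$ be a reduced irreducible crystallographic root system of rank $\ell$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, in Bourbaki's numbering, and let $-\alpha_0=\sum_{j\ge1}c_j\alpha_j$ be the highest root. Put $c_0=1$ and call $c_0,\dots,c_\ell$ the *marks*. Set
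$$h=\sum_{j=0}^\ell c_j,\qquad S=\sum_{j=0}^\ell c_j^2,\qquad \rho=\operatorname{lcm}(c_0,\dots,c_\ell).$$
Let $Q\subseteq P\subset V$ be the coroot and coweight lattices. Write $\varpi_1,\dots,\varpi_\ell$ for the fundamental coweights, and put $\varpi_0=0$.

Throughout, $n\ge1$ and $N=n+1$. The extended Linial arrangement consists of the hyperplanes $\alpha(x)=k$ with $\alpha\in\Phi^+$ and $1\le k\le n$. For a lattice $Q\subseteq\Lambda\subseteq P$, put
$$M_\Lambda(q)=\#\{x\in\Lambda/q\Lambda:\ \alpha(x)\not\equiv1,\dots,n \pmod q\ \text{ for all }\alpha\in\Phi^+\}.$$
For large $q$ this is a quasi-polynomial [KTT]. Let $\chi_r(t)$ be its constituent on the residue class of $r$. The case $\Lambda=P$ gives the usual characteristic quasi-polynomial, and $\chi_1$ is the characteristic polynomial.

Consider two properties of a constituent:

* **(RH)** Every zero of $\chi_r$ has real part $nh/2$.
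* **(FE)** $\chi_r(nh-t)=(-1)^\ell\chi_r(t)$.

Since $\chi_r$ is real and has degree $\ell$, (RH) implies (FE).

### Previous results

The following results all concern $\Lambda=P$.

* Postnikov and Stanley [PS] conjectured (RH) for $\chi_1$ and proved it in type $A$. Athanasiadis [A] proved it in all classical types.
* Yoshinaga [Y1] expressed the quasi-polynomial through generalized Eulerian polynomials and proved further cases. He also proved a functional equation exchanging $\chi_r$ and $\chi_{nh-r}$.
* Yoshinaga [Y2] proved (RH) for the *admissible* constituents in exceptional types when $n$ is sufficiently large. These correspond to all residues in types $G_2,F_4,E_6$, and to the odd residues in types $E_7,E_8$. For the other residues he showed that the zeros have real part $nh/2+o(n)$.
* Tamura [T] proved that $\gcd(N,\rho)$ is a period, and proved (RH) when $\gcd(N,\rho)=1$. He reduced the remaining exceptional cases for $\chi_1$ to finitely many polynomials, whose zeros he checked by computer. This completed the original conjecture.

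### New results

**Theorem 1.** *For every $\Lambda$, the integer $N$ is a period, and*
$$\chi_r(t)=\frac{[P:\Lambda+NP]}{N^\ell}\sum_a\Big(t-\sum_{j=0}^\ell c_ja_j\Big)^\ell. \tag{1}$$
*The sum is over $a\in\{0,\dots,n\}^{\ell+1}$ with $\sum c_ja_j\equiv r\pmod N$ and $\sum a_j\varpi_j\in\Lambda+NP$. For $\Lambda=P$, the minimal period is exactly $\gcd(N,\rho)$.*

For $\Lambda=P$, formula (1) can also be deduced from [Y1] and the Lam–Postnikov factorization [LP]. We give a direct proof for all lattices.

**Theorem 2.** *Let $\Lambda=P$. Call $(\Phi,n,r)$ **anomalous** if $\Phi\in\{E_7,E_8\}$, $n\equiv3\pmod4$, and $r$ is even.*

1. *If $(\Phi,n,r)$ is not anomalous, then $\chi_r$ satisfies (RH) and all its zeros are simple.*
2. *If it is anomalous, then (FE) fails and no zero lies on the line $\operatorname{Re}t=nh/2$. There are absolute constants $0<C_1<C_2$ such that every zero satisfies*
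$$C_1n^{-6}\le|\operatorname{Re}t-nh/2|\le C_2n^{-6}.$$

The proof uses the classification of root systems, and its arithmetic can be checked by hand. Thus the case $r=1$ gives a computer-free proof of the Postnikov–Stanley conjecture. By the $h$-shift theorem of [Y1], Theorem 2 also applies to the arrangements with levels $1-k,\dots,n+k$, after translating $t$ by $kh$.

**Theorem 3.** *For all but finitely many triples $(\Phi,\Lambda,n)$, every constituent satisfying (FE) satisfies (RH) and has simple zeros.*

Here both the rank and $n$ vary. In particular, the conclusion holds for all $\Lambda$ and all $n$ once the rank exceeds an absolute constant. We do not determine the finite exceptional set, and we know of no member of it. By Theorem 2, it has no member with $\Lambda=P$.

## 2. Proof of Theorem 1

### Counting

We use Yoshinaga's half-open alcoves [Y1], and then divide their barycentric coordinates by $N$ with remainder.

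Fix $q\ge1$. Put $b_0(y)=q+\alpha_0(y)$ and $b_j(y)=\alpha_j(y)$ for $j\ge1$. These coordinates identify $P$ with $\{b\in\mathbb Z^{\ell+1}:c\cdot b=q\}$. For $w$ in the Weyl group $W$, let $\epsilon_j(w)=1$ if $w\alpha_j>0$, and $\epsilon_j(w)=0$ otherwise.

The group $W\ltimes qQ$ acts simply transitively on the alcoves cut out by the hyperplanes $\alpha\in q\mathbb Z$. For $x\in P$ and small $\varepsilon>0$, the point $x-\varepsilon\sum\varpi_j$ lies in an open alcove. Hence $x$ has a unique expression
$$x=wy+q\mu,\qquad w\in W,\quad \mu\in Q,\quad y\in P,\quad b_j(y)\ge\epsilon_j(w)\ \text{ for all }j.$$
This gives a bijection
$$P/qQ\ \longleftrightarrow\ \{(w,b):c\cdot b=q,\ b_j\ge\epsilon_j(w)\text{ for all }j\}. \tag{2}$$
Since $W$ acts trivially on $P/Q$, the class of $x$ in $P/Q$ is that of $\sum b_j\varpi_j$.

We claim that $x$ avoids the arrangement modulo $q$ if and only if $b_j\ge N\epsilon_j(w)$ for all $j$. Necessity follows from $(w\alpha_j)(x)\equiv b_j\pmod q$.

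Conversely, suppose these inequalities hold and $\alpha(x)+kq\in[1,n]$ for some $\alpha>0$. As a function of $y$, this expression is an affine root. It therefore equals $\sum m_jb_j$, where the integers $m_j$ all have the same sign and $\alpha=\sum m_jw\alpha_j$. Its value is positive, so all $m_j\ge0$. Since $\alpha>0$, some $j$ has $m_j\ge1$ and $w\alpha_j>0$. The value is then at least $b_j\ge N$, a contradiction.

Now assume $q>nh$ and write $b=a+Nb'$ with $0\le a_j\le n$. The conditions become
$$b'_j\ge\epsilon_j(w),\qquad c\cdot b'=m:=(q-c\cdot a)/N.$$
Fix $a$ for which $m$ is an integer; then $m\ge1$. By (2), with $m$ in place of $q$, each class $\gamma\in P/Q$ occurs as $\sum b'_j\varpi_j$ for exactly $m^\ell$ pairs $(w,b')$.

The condition $x\in\Lambda$ says that $\sum a_j\varpi_j+N\gamma\in\Lambda/Q$. It has $[\Lambda:Q][P:\Lambda+NP]$ solutions $\gamma$ if $\sum a_j\varpi_j\in\Lambda+NP$, and none otherwise. The map $\Lambda/qQ\to\Lambda/q\Lambda$ is $[\Lambda:Q]$-to-one. This proves (1).

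### Operator form

Put $f_r(s)=\chi_r(s+nh/2)$ and $\partial=d/ds$. For $d>0$ and $|\omega|=1$, define
$$\Delta_{d,\omega}(u)=e^{du/2}-\omega e^{-du/2}.$$
Thus $\Delta_{d,\omega}(\partial)f(s)=f(s+d/2)-\omega f(s-d/2)$.

Consider pairs $(\psi,\zeta)$, where $\psi$ is a character of $P/(\Lambda+NP)$ and $\zeta^N=1$. For such a pair, put $\omega_j=\psi(\varpi_j)\zeta^{c_j}$. Define
$$\Gamma_N=\prod_{j=0}^\ell\frac{\Delta_{Nc_j,1}}{N\Delta_{c_j,1}},\qquad T_{\psi,\zeta}=\prod_{j:\,\omega_j\ne1}\frac{\Delta_{c_j,1}}{\Delta_{c_j,\omega_j}}.$$
Detect the two conditions in (1) by characters, and use
$$\sum_{a=0}^n\omega^ae^{-cu(a-n/2)}=\frac{\Delta_{Nc,1}(u)}{\Delta_{c,\omega}(u)}\qquad(\omega^N=1).$$
This gives
$$f_r=\Gamma_N(\partial)Y,\qquad Y=\sum_{(\psi,\zeta)}\zeta^{-r}\,T_{\psi,\zeta}(\partial)s^\ell. \tag{3}$$
The series $\Gamma_N$ is real and even, with constant term $1$. So $Y$ is real, and (FE) holds exactly when $Y(-s)=(-1)^\ell Y(s)$.

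The order of $T_{\psi,\zeta}$ at $0$ is $\#\{j:\omega_j\ne1\}$. Its term in (3) is therefore nonzero exactly when some $\omega_j=1$. We call such pairs *live*.

Let $\Lambda=P$, so that $\psi=1$. Then (3) writes the quasi-polynomial as $\sum_{\zeta^N=1}\zeta^{-q}p_\zeta(q)$. The polynomial $p_\zeta$ is nonzero exactly when $\zeta^{c_j}=1$ for some $j$. The functions $\zeta^{-q}q^k$ are linearly independent, so the minimal period is the least common multiple of the orders of these $\zeta$. It equals
$$\operatorname{lcm}_j\gcd(N,c_j)=\gcd(N,\rho).\qquad\square$$

## 3. Shrinking a strip

Call a nonzero polynomial *symmetric* if its multiset of zeros is invariant under $s\mapsto-\bar s$. Real even polynomials and real odd polynomials are symmetric. Call a polynomial *good* if its zeros are simple and lie on the imaginary axis.

We say that $H$ *has strength* $\sigma$ if it can be written as a nonzero constant times a nonempty product $\prod_i\Delta_{d_i,\omega_i}$, with all $\omega_i\ne1$ and $\sum d_i^2/4=\sigma$.

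The next lemma is de Bruijn's strip argument [dB], together with simplicity of the resulting zeros; see also [KTV].

**Lemma 4.**

(a) *Suppose $H$ has strength $\sigma$. If $f$ is symmetric and all its zeros satisfy $(\operatorname{Re}s)^2<\sigma$, then $H(\partial)f$ is good.*

(b) *If $f\ne0$ has only imaginary zeros and $a>0$, then $\frac{\sinh a\partial}{a\partial}f$ is good.*

*Proof.* We may assume that $f$ is nonconstant. Suppose its zeros lie in $|\operatorname{Re}s|\le\delta$. Let $g(s)=f(s+a)-\omega f(s-a)$, where $a>0$, $|\omega|=1$ and $\omega\ne1$. Then $g$ is symmetric and has the same degree as $f$.

For $s=x+iy$ and a pair of zeros $z_\pm=\pm\xi+i\beta$ of $f$, we have
$$\prod_\pm|s+a-z_\pm|^2-\prod_\pm|s-a-z_\pm|^2=8ax\big(x^2+(y-\beta)^2+a^2-\xi^2\big).$$
An imaginary zero $z$ satisfies $|s+a-z|>|s-a-z|$ when $x>0$. Therefore $|f(s+a)|>|f(s-a)|$ whenever $x>0$ and $x^2>\delta^2-a^2$. By symmetry, all zeros of $g$ satisfy $x^2\le\max(\delta^2-a^2,0)$.

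If $\delta<a$, the zeros of $g$ are imaginary. At a multiple zero $s$ we would have $(f'/f)(s+a)=(f'/f)(s-a)$. These numbers have real parts of opposite signs, so $g$ is good. Applying the factors of $H$ one at a time proves (a).

For (b), use $\sinh(au)/(au)=\prod_{k\ge1}\cosh(au/2^k)$. By (a) and continuity of zeros, the product over $k\ge2$ keeps the zeros imaginary. Apply the factor $k=1$ last. $\square$

Since $\Delta_{md,1}=\prod_{\omega^m=1}\Delta_{d,\omega}$, we obtain the following facts.

* $\Gamma_N$ has strength $(N-1)S/4$.
* If $N_0$ is a proper divisor of $N$, then $\Gamma_N/\Gamma_{N_0}$ has strength $(N/N_0-1)N_0^2S/4$. In particular, it preserves goodness.
* $\Gamma_4=(\Gamma_4/\Gamma_2)\Gamma_2$ also has strength $5S/4$. Hence every $\Gamma_N$ with $N\ge4$ has strength at least $S$.

## 4. Theorem 2 in classical types

In this section and the next, $\Lambda=P$.

In type $A$, and in types $B,C,D$ with $N$ odd, only $\zeta=1$ is live. Then $Y=s^\ell$, and Lemma 4 applies.

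For even $N$ in types $B,C,D$, the live roots of unity are $\pm1$. Thus $Y$ does not depend on $N$, and it suffices to treat $N=2$.

In types $B_\ell$ and $C_\ell$, two marks equal $1$ and the others equal $2$. Formula (3) gives
$$f_r=\cosh^{\ell-1}(\partial)\big(\cosh^2(\partial/2)+(-1)^r\sinh^2(\partial/2)\big)s^\ell.$$
This is $\cosh^{\ell-1}(\partial)s^\ell$ or $\cosh^\ell(\partial)s^\ell$, and both are good.

In type $D_\ell$, where $\ell\ge4$, four marks equal $1$ and the others equal $2$. Thus
$$f_r=\cosh^{\ell-3}(\partial)\big(\cosh^4(\partial/2)+(-1)^r\sinh^4(\partial/2)\big)s^\ell.$$
For odd $r$ this is the good polynomial $\cosh^{\ell-2}(\partial)s^\ell$. For even $r$ it is
$$f_r=\cosh^{\ell-1}(\partial)\big(1-\tfrac12\tanh^2\partial\big)s^\ell.$$
The symbol of this operator has zeros off the imaginary axis, so a further argument is needed.

Put $L=(\partial/\sinh\partial)^{\ell+1}f_r$. For any power series $U$,
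$$U(\partial)s^\ell=\ell!\operatorname{Res}_{u=0}U(u)e^{su}u^{-\ell-1}\,du. \tag{4}$$
Substituting $\tau=\tanh u$ in the residue gives
$$L=\ell!\,[\tau^\ell]\,(1-\tau^2/2)\,e^{s\operatorname{artanh}\tau}.$$
The Mittag-Leffler polynomials are defined by $e^{s\operatorname{artanh}\tau}=\sum m_k(s)\tau^k/k!$. Differentiating in $\tau$ shows that
$$m_0=1,\qquad m_1=s,\qquad m_{k+1}=sm_k+k(k-1)m_{k-1}.$$
Consequently
$$L=m_\ell-\tfrac12\ell(\ell-1)m_{\ell-2}=sm_{\ell-1}+\tfrac12(\ell-1)(\ell-4)m_{\ell-2}.$$
Since $\ell\ge4$, this is the characteristic polynomial of a real skew-symmetric tridiagonal matrix. The squares of its superdiagonal entries are $k(k-1)$ for $1\le k\le\ell-2$, followed by $(\ell-1)(\ell-4)/2$. Hence $L$ has only imaginary zeros, and $f_r$ is good by Lemma 4(b).

## 5. Theorem 2 in exceptional types

### The polynomial $Y$

Let $\zeta$ have order $d>1$. We compute $Y_d=T_{1,\zeta}(\partial)s^\ell$, which turns out to depend only on $d$. It vanishes unless $d$ divides a mark.

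For $d=2$ we have $T_{1,-1}=\prod_{c_j\text{ odd}}\tanh(c_ju/2)$, and we use $\tanh x=x-x^3/3+2x^5/15-\cdots$.

For $d\ge3$ it suffices to use
$$\frac{\Delta_{c,1}(u)}{\Delta_{c,\omega}(u)}=\frac{cu}{1-\omega}\exp\Big(-\frac{\kappa cu}{2}+\frac{(3\kappa^2-2)c^2u^2}{24}+O(u^3)\Big),\qquad \kappa=\frac{1+\omega}{1-\omega}.$$
The exponential matters only for $(\Phi,d)=(E_7,3),(E_8,3),(E_8,4)$. Its linear terms cancel in these cases, because respectively
$$1+1+4=2+2+2,\qquad 1+4+4=2+2+5,\qquad 1+5=3+3.$$
For example, $(E_8,3)$ gives $T_{1,\zeta}=\frac{320}{27}u^6(1-\frac{33}4u^2)+O(u^9)$. The results are as follows.

| $\Phi$ | marks | $S$ | $Y_2$ | $Y_3$ | $Y_4$ |
|---|---|---|---|---|---|
| $G_2$ | 1,2,3 | 14 | $3/2$ | $4/3$ | $0$ |
| $F_4$ | 1,2,2,3,4 | 34 | $9s^2-15$ | $128/3$ | $36$ |
| $E_6$ | 1,1,1,2,2,2,3 | 24 | $\frac{135}2(s^2-2)$ | $640/3$ | $0$ |
| $E_7$ | 1,1,2,2,2,3,3,4 | 48 | $\frac{945}2(s^3-10s)$ | $\frac{17920}3s$ | $11340$ |
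| $E_8$ | 1,2,2,3,3,4,4,5,6 | 120 | $4725s^4-207900s^2+1196685$ | $\frac{358400}3(2s^2-33)$ | $1360800s$ |

In type $E_8$ we also have $Y_5=27869184/5$ and $Y_6=3225600$.

Let $\gamma_d(r)$ be the sum of $\zeta^{-r}$ over the primitive $d$-th roots of unity. Then
$$Y=s^\ell+\sum_{d\mid N,\ d>1}\gamma_d(r)Y_d,\qquad|\gamma_d(r)|\le\varphi(d).$$
Every $Y_d$ has the parity of $s^\ell$, except $Y_4$ in types $E_7$ and $E_8$. Also $\gamma_4(r)=0$ for odd $r$, and $\gamma_4(r)=\pm2$ for even $r$. Thus (FE) fails exactly in the anomalous cases.

Let $Y^+$ be the part of $Y$ having the parity of $s^\ell$, and put $f^+=\Gamma_N(\partial)Y^+$. Part 1 of the theorem follows from the next claim.

### The polynomial $f^+$ is always good

**Case $N\ge4$.** Suppose $|s|^2\ge S$. Bound $|\gamma_d(r)|$ by $\varphi(d)$, and take absolute values of the coefficients of the $Y_d$. In the five types, $|Y^+(s)-s^\ell|/|s|^\ell$ is then at most
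$$\frac5{14},\qquad\frac{479}{1156},\qquad\frac{2182}{13824},\qquad\frac{39352}{110592},\qquad\frac{188160033}{207360000},$$
respectively. Each number is less than $1$. All zeros of $Y^+$ therefore satisfy $|s|^2<S$, and Lemma 4(a) applies.

**Case $N=3$, $\Phi\ne E_8$.** Here $Y=s^\ell+\gamma_3(r)Y_3$, and $\Gamma_3$ has strength $S/2$. The inequalities
$$8/3<7,\qquad 256/3<17^2,\qquad 1280/3<12^3,\qquad 35840/3<24^3$$
show that all zeros of $Y$ satisfy $|s|^2<S/2$. Lemma 4(a) applies again.

**The remaining cases.** We evaluate (3) using the Bernoulli expansion
$$\log\Gamma_N(u)=\sum_{k\ge1}\frac{B_{2k}(N^{2k}-1)}{2k\,(2k)!}\Big(\sum_jc_j^{2k}\Big)u^{2k}.$$
Write $f_r(s)=p(s^2)$, or $f_r(s)=s\,p(s^2)$ in type $E_7$.

| $\Phi,N$ | $r$ | $p(z)$ | test points |
|---|---|---|---|
| $G_2,2$ | 1 | $z+2$ | none |
| $G_2,2$ | 0 | $z+5$ | none |
| $F_4,2$ | 1 | $z^2+42z+109$ | $-10$ |
| $F_4,2$ | 0 | $z^2+60z+232$ | $-10$ |
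| $E_6,2$ | 1 | $z^3+90z^2+1305z+1716$ | $-10,-50$ |
| $E_6,2$ | 0 | $z^3+90z^2+1440z+2256$ | $-10,-50$ |
| $E_7,2$ | 1 | $z^3+252z^2+12600z+105504$ | $-30,-100$ |
| $E_7,2$ | 0 | $z^3+252z^2+13545z+130074$ | $-30,-100$ |
| $E_8,2$ | 1 | $z^4+840z^3+161280z^2+7062720z+33354624$ | $-30,-100,-400$ |
| $E_8,2$ | 0 | $z^4+840z^3+170730z^2+8347920z+45684669$ | $-30,-100,-400$ |
| $E_8,3$ | 1, 2 | $z^4+2240z^3+1221360z^2+161762720z+2444138728$ | $-100,-400,-1000$ |
| $E_8,3$ | 0 | $z^4+2240z^3+1221360z^2+162479520z+2489655528$ | $-100,-400,-1000$ |

In each row the sign of $p$ alternates along $0$, the listed test points, and $-\infty$. So all zeros of $p$ are negative and simple, and $f_r$ is good. This proves the claim and part 1.

### The anomalous cases

Since $\Gamma_N(\partial)$ fixes $1$ and $s$, we have
$$f_r=f^++b\,s^{\ell-7},$$
where $b=\pm22680$ in type $E_7$ and $b=\pm2721600$ in type $E_8$.

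On the imaginary axis, one summand is real and the other is imaginary. A zero there would have to be a zero of both. This is impossible in type $E_7$. In type $E_8$ it would force $f^+(0)=0$, whereas $f^+$ is even and has simple zeros. Thus no zero lies on the axis.

Put $g_N(s)=N^{-\ell}f^+(Ns)$. There are only finitely many possibilities for $Y^+$. Hence, uniformly in $r$,
$$g_N\longrightarrow g_\infty=\prod_j\frac{\sinh(c_j\partial/2)}{c_j\partial/2}\,s^\ell\qquad(N\to\infty).$$
The limit is good by Lemma 4(b). In type $E_8$ it is even, so $g_\infty(0)\ne0$.

Now $N^{-\ell}f_r(Ns)=g_N(s)+bN^{-7}s^{\ell-7}$. By the implicit function theorem, its zeros are
$$z-bN^{-7}\frac{z^{\ell-7}}{g_N'(z)}+O(N^{-14}),$$
where $z$ runs over the zeros of $g_N$. By parity, $z^{\ell-7}/g_N'(z)$ is real, and it tends to a nonzero limit. Multiplying by $N$ proves the stated bounds for large $N$. The finitely many remaining cases have no imaginary zero, so we can adjust the constants to cover them. This completes the proof of Theorem 2. $\square$

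For example, take $\Phi=E_7$, $n=3$ and $r=0$. With $s=t-27$,
$$\chi_0(t)=s^7+1260s^5+343665s^3+17148810s+22680.$$

## 6. A bound on logarithmic derivatives

For general $\Lambda$, the sum (3) has additional terms in arbitrarily large rank. We control them by an estimate independent of the degree. Put
$$K_\beta=\{w:|\operatorname{Re}w|\le2,\ |\operatorname{Im}w|\le\beta\},\qquad K=K_{0.495}.$$

We use the following elementary fact. For real $\beta\ne0$, the operator $\partial-i\beta$ preserves the absence of zeros in any open half-plane bounded by a vertical line. Indeed, if a nonconstant polynomial $f$ has no zeros there, then $\operatorname{Re}(f'/f)\ne0$ there.

**Lemma 5.** *There is an absolute constant $\eta_0>0$ with the following property. Let $U$ be a nonzero constant times a finite product of functions $\Delta_{d,\omega}$, where $\omega=1$ is allowed. Suppose $g=U(\partial)s^\ell$ has degree $k\ge1$. Suppose also that, for some $\lambda>0$, the function $U$ vanishes to order at least $0.99k$ at both $i\lambda$ and $-i\lambda$. Then*
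$$g(s)\ne0\quad\text{and}\quad g'(s)/g(s)\in\lambda K\qquad\text{for }\operatorname{Re}s>\eta_0/\lambda.$$

*Proof.* Put $\kappa=0.99$ and $m=\lceil\kappa k\rceil$.

**A model polynomial.** We first prove the conclusion for $g=(1+\partial^2)^ms^k$ and $\lambda=1$. This polynomial has only imaginary zeros $z_j$. For $\operatorname{Re}s>0$, the function $w=g'/g$ satisfies $\operatorname{Re}w=\operatorname{Re}s\sum|s-z_j|^{-2}$. It follows that
$$|w|\le\frac{k}{\operatorname{Re}s},\qquad|w'|\le\frac{|w|}{\operatorname{Re}s},\qquad|w''|\le\frac{2|w|}{(\operatorname{Re}s)^2}. \tag{5}$$
For every power series $R$ we have $(k-s\partial)R(\partial)s^k=\partial R'(\partial)s^k$. Hence $(1+\partial^2)(kg-sg')=2mg''$. Expanding and dividing by $g$ gives
$$s\,(w+w^3+3ww'+w'')=k+(k-2m-2)(w^2+w'). \tag{6}$$

Suppose that no $\eta_0$ works. Then there are degrees $k_\nu$ and points $s_\nu$, with $\operatorname{Re}s_\nu\to\infty$, at which the corresponding function $w$ lies outside $K$. By (5), $k_\nu\to\infty$.

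Along the ray $s_\nu+[0,\infty)$, the function $w$ tends to $0$. So for each $\beta\in\{0.49,0.495\}$, this ray contains a point $s_{\nu,\beta}$ at which $w$ lies on the boundary of $K_\beta$. Pass to a subsequence along which these values converge to boundary points $w_\beta$. By (5) and (6),
$$\frac{s_{\nu,\beta}}{k_\nu}\longrightarrow\Psi(w_\beta),\qquad\text{where}\quad\Psi(w)=\frac1w-\frac\kappa{w-i}-\frac\kappa{w+i}.$$
Thus $\operatorname{Re}w_\beta\ge0$ and $\operatorname{Re}\Psi(w_\beta)\ge0$. Moreover, $\operatorname{Im}\Psi(w_\beta)$ is the same for both values of $\beta$.

For $0.49\le\beta\le0.495$, every boundary point $w$ of $K_\beta$ satisfies
$$\frac{|w|^2}{|w-i|^2}+\frac{|w|^2}{|w+i|^2}>\frac1\kappa. \tag{7}$$
On the vertical sides, each summand is at least $4/6.25$. On the horizontal sides, each summand increases with $|\operatorname{Re}w|$, since $\beta<1/2$. The sum there is at least $(49/51)^2+(49/149)^2>1.03$.

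We have
$$\operatorname{Re}\Psi(w)=\operatorname{Re}w\,\Big(\frac1{|w|^2}-\frac\kappa{|w-i|^2}-\frac\kappa{|w+i|^2}\Big).$$
So (7) forces $w_\beta=\pm i\beta$. The two values $\Psi(w_\beta)$ are then imaginary, and hence equal. But
$$|\Psi(\pm i\beta)|=\frac1\beta+\frac\kappa{1-\beta}-\frac\kappa{1+\beta}$$
has positive derivative on $[0.49,0.495]$, again by (7). This contradiction proves the model case.

**The general case.** By scaling, $g_0=(\partial^2+\lambda^2)^ms^k$ satisfies the conclusion for $\lambda$. Write
$$U=u^{\ell-k}(u^2+\lambda^2)^mU_1,\qquad U_1(0)\ne0.$$
Then $g$ is a constant multiple of $U_1(\partial)g_0$.

By Euler's product for the sine, $U_1$ is a locally uniform limit of polynomials with only nonzero imaginary zeros. The elementary fact above and Hurwitz's theorem show that $U_1(\partial)$ preserves the absence of zeros in $\operatorname{Re}s>\eta_0/\lambda$. Apply this to $g_0$, and to $g_0'-zg_0$ for every $z\notin\lambda K$. $\square$

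**Lemma 6.** *There is an absolute constant $0<\vartheta<1$ with the following property. Let $N\ge2$ and $0<d\le c$. Let $g$ be as in Lemma 5, with $\lambda=2\pi/(Nc)$. If $\omega^N=1$ and $\omega\ne1$, then*
$$|\Delta_{d,1}(\partial)g(s)|\le\vartheta\,|\Delta_{d,\omega}(\partial)g(s)|\qquad\text{for }\operatorname{Re}s>\eta_0/\lambda+c/2.$$

*Proof.* Integrate $g'/g$ from $s-d/2$ to $s+d/2$. Since $K$ is convex and contains $0$, we obtain
$$g(s+d/2)/g(s-d/2)=e^{2\pi(x+iy)/N}\qquad\text{with }x+iy\in K.$$
Write $\omega=e^{2\pi ij/N}$. The distance from $y-j$ to $N\mathbb Z$ is at least $0.505$. The square of the ratio to be bounded is therefore
$$\frac{\sinh^2(\pi x/N)+\sin^2(\pi y/N)}{\sinh^2(\pi x/N)+\sin^2(\pi(y-j)/N)}
\le\frac{\sinh^2(2\pi/N)+\sin^2(0.495\pi/N)}{\sinh^2(2\pi/N)+\sin^2(0.505\pi/N)}.$$
The right side is less than $1$ for each $N\ge2$, and so is its limit as $N\to\infty$. $\square$

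## 7. Proof of Theorem 3

Assume that $\chi_r$ satisfies (FE), so that $Y$ is symmetric.

### Fixed rank

Fix $\Phi$ and $\Lambda$. A live pair satisfies $\zeta^{c_j[P:Q]}=1$ for some $j$. So $Y$ ranges over a finite set as $n$ and $r$ vary. The strength $nS/4$ of $\Gamma_N$ tends to infinity, and Lemma 4(a) shows that $f_r$ is good for all sufficiently large $n$.

It remains to treat classical types of sufficiently large rank, uniformly in $\Lambda$, $n$ and $r$.

### Reduction in type $A$

Here all marks equal $1$ and $h=\ell+1$. A character of order $d$ has $\psi(\varpi_j)=\xi^j$, where $\xi$ is a primitive $d$-th root of unity and $d\mid h$. The pair $(\psi,\zeta)$ is live exactly when $\zeta^d=1$. In that case, each $d$-th root of unity occurs $h/d$ times among the $\omega_j$.

Put $e=\gcd(N,r,[P:\Lambda])$. Formulas (3) and (4) give
$$f_r=\Big(\frac{\Delta_{N,1}(\partial)}{N\partial}\Big)^hL,$$
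where
$$\frac{L(s)}{\ell!}=\sum_{d\mid e}d\,\varphi(d)\operatorname{Res}_{u=0}\frac{\exp(su)\,du}{\Delta_{d,1}(u)^{h/d}}
=\sum_{d\mid e}\varphi(d)\prod_{\substack{0<j<h\\ d\mid j}}\Big(1+\frac{s-h/2}{j}\Big). \tag{8}$$
The last equality follows by substituting $1-\exp(-du)$ as the variable in the residue.

For $\operatorname{Re}s\ge3h/2$, each factor in (8) has modulus at least $2$. A term with $d>1$ omits at least $h/2$ factors of the term $d=1$. Since $\sum_{d\mid e}\varphi(d)\le h<2^{h/2}$, the term $d=1$ dominates. By (FE), $L$ is symmetric, so all its zeros satisfy $|\operatorname{Re}s|<3h/2$.

Now $\Delta_{N,1}=\Delta_{N/2,-1}\Delta_{N/2,1}$, and $\Delta_{N/2,-1}^h$ has strength $hN^2/16$. If $N\ge6\sqrt h$, both parts of Lemma 4 show that $f_r$ is good. We may therefore assume $N<6\sqrt h$.

### Reduction in types $B,C,D$

Here $[P:Q]$ divides $4$. If $N$ is odd, then $\Lambda+NP=P$. If $N$ is even and $r$ is odd, then $\Lambda/q\Lambda\cong P/qP$ for $q\equiv r\pmod N$. In both situations $\chi_r$ is a constituent for the lattice $P$, and Theorem 2 applies. Assume from now on that $N$ and $r$ are even.

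The standard description of the coweights gives two possibilities for a character $\psi$ on the nodes of mark $2$:

* $\psi(\varpi_j)=1$ on all these nodes. We call $\psi$ *plain*.
* $\psi(\varpi_j)=(-1)^j$ on these nodes. We call $\psi$ *alternating*. There are at most two such characters, and none in type $C$.

All live pairs have $\psi^4=1$ and $\zeta^4=1$. Thus $Y$ is unchanged when $N$ is replaced by $\gcd(N,4)$. By Section 3, we may assume $N\in\{2,4\}$.

A nontrivial plain character exists only in types $C$ and $D$. Its values on the nodes of mark $1$ are $(1,-1)$ and $(1,1,-1,-1)$, respectively. A plain character forms a live pair exactly when $\zeta=\pm1$. With $\tau=\tanh(u/2)$, the sum of $T_{\psi,\zeta}$ over the live pairs with plain character is therefore
$$\Sigma=\begin{cases}1+\tau^2&\text{in type }B,\\ 1+\tau^2\ \text{ or }\ (1+\tau)^2&\text{in type }C,\\ 1+\tau^4\ \text{ or }\ (1+\tau^2)^2&\text{in type }D.\end{cases}$$
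In type $C$, the first possibility is covered by Theorem 2. The second violates (FE), because it gives $Y$ a nonzero coefficient of $s^{\ell-1}$. This finishes type $C$.

### Bounding the terms

We are left with types $A,B,D$, and $N=O(\sqrt\ell)$. Let $c\in\{1,2\}$ be the largest mark. At least $\ell-3$ nodes have mark $c$. For any live pair, a given value $\omega\ne1$ occurs at most $\ell/2+1$ times among the $\omega_j$ at these nodes.

We set aside a small part of $\Gamma_N$ for a final application of Lemma 4. Put
$$J=\lfloor\ell^{2/3}\rfloor,\qquad H=\Big(\frac{\Delta_{Nc,1}}{\Delta_{c,1}}\Big)^J,\qquad U=\frac{\Gamma_N}H,\qquad Z_0=U(\partial)s^\ell,\qquad Z=U(\partial)Y.$$
Then $f_r=H(\partial)Z$, the polynomial $Z$ is symmetric, and $Z_0$ has only imaginary zeros. Set $\lambda=2\pi/(Nc)$ and $\eta=\eta_0/\lambda+c/2$.

Consider a live pair with exactly $p$ indices satisfying $\omega_j\ne1$. We claim that, for large $\ell$,
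$$|T_{\psi,\zeta}(\partial)Z_0(s)|\le\vartheta^p|Z_0(s)|\qquad(\operatorname{Re}s>\eta). \tag{9}$$

For every $\omega\ne1$ with $\omega^N=1$, the product $U$ contains $\Delta_{c,\omega}$ at least $\ell-3-J$ times. When $c=2$, it also contains $\Delta_{1,\omega}$ once for each node of mark $1$. So we can pass from $U$ to $UT_{\psi,\zeta}$ by $p$ successive replacements of a factor $\Delta_{c_j,\omega_j}$ by $\Delta_{c_j,1}$.

After $m<p$ replacements, delete the next factor to be replaced. Applying the resulting product to $s^\ell$ gives a polynomial of degree $k=\ell-m\ge1$. The function $\Delta_{c,\omega}$ vanishes at $\pm i\lambda$ when $\omega=e^{\pm2\pi i/N}$. The product therefore vanishes at each of $\pm i\lambda$ to order at least
$$\ell-3-J-\min(m+1,\ell/2+1)=\max(k,\ell/2)-J-4.$$
This is at least $0.99k$ once $J+4\le\ell/200$. Lemma 6 applies to each replacement, which proves (9).

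### Conclusion

We show that $Z$ has no zero in $\operatorname{Re}s>\eta$ when $\ell$ is large. All inequalities below refer to this half-plane.

In type $A$, there are at most $h^2$ live pairs other than $(1,1)$, and each has $p\ge h/2$. Therefore
$$|Z|\ge(1-h^2\vartheta^{h/2})|Z_0|>0.$$

In types $B$ and $D$, we have
$$|\Sigma(\partial)Z_0|\ge(1-\vartheta^2)^2|Z_0|.$$
For $\Sigma=1+\tau^2$ or $1+\tau^4$, this follows from (9). For $\Sigma=(1+\tau^2)^2$, apply the replacement argument for $\tau^2$ first to $U$ and then to $U(1+\tau^2)$. The second application is valid because
$$1+\tau^2=\frac{\cosh u}{\cosh^2(u/2)}.$$
Indeed, $U(1+\tau^2)$ is again a constant times a product of functions $\Delta_{d,\omega}$. It retains two factors $\Delta_{1,-1}$ and all the factors $\Delta_{2,\omega}$ of $U$.

There are at most eight live pairs with alternating character, and each has $p\ge\ell/2-2$. Hence
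$$|Z|\ge\big((1-\vartheta^2)^2-8\vartheta^{\ell/2-2}\big)|Z_0|>0.$$

In every case, symmetry now confines the zeros of $Z$ to
$$|\operatorname{Re}s|\le\eta\le(\eta_0+1)N.$$
The function $H$ has strength $J(N-1)c^2/4\ge JN/8$. Since $N=O(\sqrt\ell)$ and $J=\lfloor\ell^{2/3}\rfloor$, this strength exceeds $\eta^2$ for all sufficiently large $\ell$. By Lemma 4(a), $f_r=H(\partial)Z$ is good. $\square$

**Remark.** Formula (8) makes the hypothesis (FE) explicit in type $A_{h-1}$. Its summands have distinct degrees $h/d-1$, and each is even or odd in $s$. So (FE) holds exactly when $h/e\equiv h\pmod2$. In particular, for all sufficiently large odd $h$, (RH) holds for every lattice, every $n$ and every constituent.

## References

[A] C. A. Athanasiadis, *Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley*, J. Algebraic Combin. 10 (1999), 207–225.

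[dB] N. G. de Bruijn, *The roots of trigonometric integrals*, Duke Math. J. 17 (1950), 197–226.

[KTT] H. Kamiya, A. Takemura and H. Terao, *Periodicity of non-central integral arrangements modulo positive integers*, Ann. Comb. 15 (2011), 449–464.

[KTV] O. Katkova, M. Tyaglov and A. Vishnyakova, *Hermite–Poulain theorems for linear finite difference operators*, arXiv:1901.06398.

[LP] T. Lam and A. Postnikov, *Alcoved polytopes II*, in Lie Groups, Geometry, and Representation Theory, Progr. Math. 326, Birkhäuser, 2018, 253–272.

[PS] A. Postnikov and R. P. Stanley, *Deformations of Coxeter hyperplane arrangements*, J. Combin. Theory Ser. A 91 (2000), 544–597.

[T] S. Tamura, *Postnikov–Stanley Linial arrangement conjecture*, arXiv:2012.05634.

[Y1] M. Yoshinaga, *Worpitzky partitions for root systems and characteristic quasi-polynomials*, Tohoku Math. J. 70 (2018), 39–63.

[Y2] M. Yoshinaga, *Characteristic polynomials of Linial arrangements for exceptional root systems*, J. Combin. Theory Ser. A 157 (2018), 267–286.
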